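\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Eh}{\widehat{\mathcal{E}}}
\newcommand{\Eb}{\overline{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Sharp Rates for the Quantization of Arbitrary Probability Measures by Power Repulsion-Attraction Potentials}
\author{Claude}
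\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how well a probability measure $\omega$ on $\R^d$ is approximated by $N$ equal point masses minimizing the repulsion-attraction energy with kernel $|x|^q$, $0<q<2$. Fornasier and H\"utter proved consistency under a second moment condition, and sharp rates were recently found for Ahlfors regular measures. Here nothing is assumed on $\omega$. We show that the error is governed by the minimal spanning tree of a random sample of $\omega$, with edge lengths raised to the power $q$. A dimension-free upper bound and an inverse inequality characterize the measures for which the method is consistent, as well as those for which it converges at any prescribed rate slower than $N^{-2}$ by a power. For $q\le1$, and for all $q$ on the line, we determine the error guaranteed from $N$ points on, up to constants independent of $\omega$ and $N$. In particular, for the classical energy distance, $q=1$, the energy error is $O(N^{-2})$ if and only if $\omega$ is carried by a curve of finite length.
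\end{abstract}

\section{Introduction}

\subsection{Variational quantization of arbitrary measures and main results}

A probability measure $\omega\in\mathcal P(\R^d)$ can be turned into a point set by letting $N$ particles be attracted by $\omega$ while they repel each other. This principle is used for dithering images \cite{Teuber} and for building quadrature rules \cite{MJ}. When both forces derive from the kernel $|x|^q$, $0<q<2$, one minimizes
\begin{equation}\label{eq:energy}
 \Eh[\mu]:=\|\mu-\omega\|^2,\qquad \|\nu\|^2:=D_q\int_{\R^d}|\widehat\nu(\xi)|^2|\xi|^{-d-q}\dd\xi,
\end{equation}
over the set $\mathcal P^N$ of measures $\frac1N\sum_{i=1}^N\delta_{x_i}$. The constant $D_q$ is such that $\|\nu\|^2=-\frac12\iint|x-y|^q\dd\nu\dd\nu$ for signed measures of zero mass and finite $q$th moment. Let $\Eh_N$ be equal to $\Eh$ on $\mathcal P^N$ and to $+\infty$ elsewhere, and put
\[
 E_N=E_N(\omega):=\inf\Eh_N,\qquad \Eb_N:=\sup_{n\ge N}E_n .
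\]
The second quantity is the error guaranteed from $N$ points on. It disregards arithmetic accidents, such as $E_N=0$ for even $N$ when $\omega$ consists of two equal atoms.

The main theorem of Fornasier and H\"utter \cite{FH} says that, for $1\le q<2$ and $\omega$ with finite second moment, $\Eh_N$ $\Gamma$-converges to $\Eh$ and the minimizers converge to $\omega$. It gives no rate. Colasanto, Focardi, Fornasier, and Mattesini \cite{CFFM} proved that $E_N$ has the order $N^{-1-q/\beta}$ if $\omega$ is Ahlfors regular of dimension $\beta$ with compact support, which has to be connected unless $q<\beta$. This leaves out unbounded supports, vanishing or unbounded densities, multifractal measures, and mixtures of different dimensions.

Our aim is to treat all probability measures. For a finite family $X$ of points, let $\T(X)$ be the minimum of $\sum_e|e|^q$ over the spanning trees of $X$, where $|e|$ is the length of the edge $e$. With $X_0,X_1,\dots$ independent of law $\omega$, set
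\begin{equation}\label{eq:M}
 L_N:=\T(X_0,\dots,X_N),\qquad M_N:=\int_0^\infty\PP(L_N>t)^2\dd t .
\end{equation}
Thus $M_N$ is the expected cost of the cheaper of two independent random trees. We also use a deterministic quantity. Let $x_*$ be a coordinatewise median of $\omega$, let $\D^*$ be the family of dyadic cubes $Q$ whose closed concentric triple does not contain $x_*$, and, with $\ell(Q)$ the side length, set
\begin{equation}\label{eq:S}
 S_N:=\sum_{Q\in\D^*}\ell(Q)^q\min\{N\omega(Q),1\}^2 .
\end{equation}

Our first result (Theorems \ref{thm:direct} and \ref{thm:inverse}) is that, for all $d$, $q$, $\omega$, and $N$,
\begin{equation}\label{eq:chain}
 N^2\Eb_N\lesssim M_N\lesssim S_N\lesssim\sum_{n=1}^Nn\,E_n\Bigl(1+\log\frac Nn\Bigr)^{4d+4}.
\end{equation}
The constants depend only on $d$ and $q$, and the first one only on $q$. One consequence is that the theorem of \cite{FH} holds, in the whole range $0<q<2$, if and only if
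\begin{equation}\label{eq:tail}
 I[\omega]:=\int_0^\infty\omega(\{|x|>t\})^2\,t^{q-1}\dd t<\infty ,
\end{equation}
see Theorem \ref{thm:consistency}. We also obtain a characterization of rates. For instance, for every $0<a<2$,
\[
 E_N\asymp N^{-a}\iff M_N\asymp N^{2-a}\iff S_N\asymp N^{2-a},
\]
and likewise for upper bounds alone and for rates with logarithmic factors (Corollary \ref{cor:rates}).

It is then natural to ask whether simply $N^2\Eb_N\asymp M_N$, uniformly in $\omega$ and $N$. Our second result is that this is true exactly when $q<1$ or $d=1$ (Theorem \ref{thm:exact} and Example \ref{ex:counter}). For $q=1$, the case of dithering, it holds up to a factor $\sqrt{\log N}$, which is optimal for $d\ge2$. In this case we also find the exact order:
\[
 N^2\Eb_N\asymp\T(Z)+\inf_{\mu\in\mathcal P(\R^d)}\Bigl\{N^2\|\mu-\omega\|^2+N\int\dist(x,Z)\dd\mu(x)\Bigr\}.
\]
Here $Z$ is an explicit greedy set of at most $4N$ points, and the remaining minimization is convex. Finally, still for $q=1$, both $\sup_NN^2E_N$ and $\limsup_NN^2E_N$ are comparable to the length of the shortest curve containing $\supp\omega$ (Theorem \ref{thm:tsp}).

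\subsection{Relation to other work}

The closest results are those of \cite{FH,CFFM}. We recover the rate of \cite{CFFM} in Example \ref{ex:ahlfors}. The energy \eqref{eq:energy} is known to be finite on measures with a moment of order $q/2$, a condition slightly stronger than \eqref{eq:tail}; see \cite{RSW}, where its gradient flow is studied. For equal-weight quantization in Wasserstein distance we refer to \cite{Qua}. Dyadic partition sums related to \eqref{eq:S} determine the classical quantization dimension \cite{KNZ}. The growth of $L_N$ for compactly supported densities was found by Steele \cite{Steele}, and its relation to box dimension appears in \cite{KLS}. Theorem \ref{thm:tsp} may be compared with Jones' description of the subsets of rectifiable curves \cite{Jones}.

Several of our tools are standard. Drawing one random point from each part of an equal-mass partition, and testing against bumps that carry less than the mass of one particle, are classical devices of discrepancy theory \cite{BC,BCCGT}, also used in \cite{CFFM}. Lemma \ref{lem:square} is a form of the smooth atomic estimate of Frazier and Jawerth \cite{FJ}. The set $Z$ is selected in the manner of Mettu and Plaxton \cite{MP}, and \eqref{eq:chain} has the shape of the Jackson and Stechkin inequalities \cite{DL}. The lower bound for $q=1$ uses the existence of light Euclidean spanners \cite{DNS,NS}. To our knowledge, the link between the quantization error and spanning trees is new.

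\subsection{Structure of the paper}

Section \ref{sec:prelim} contains the estimates on $\|\cdot\|$ used throughout. In Section \ref{sec:upper} we construct $Z$ and prove the upper bound. Section \ref{sec:inverse} is devoted to the inverse inequality, to consistency, and to rates. In Section \ref{sec:exact} we bound the error from below by $\T(Z)$ and deduce its exact order. Examples and the counterexample follow in Section \ref{sec:examples}. The facts we need about spanning trees are collected in Appendix \ref{app}.

\section{Preliminary observations}\label{sec:prelim}

Unless stated otherwise, $C,c>0$ and the constants implicit in $\lesssim$ and $\asymp$ depend only on $d$ and $q$, while $C_q,c_q$ depend only on $q$. We write $\D$ for the half-open dyadic cubes and $aQ$ for the concentric dilate of $Q$. Young's inequality for the sequence $2^{-|i|q/2}$ gives
\begin{equation}\label{eq:hardy}
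 \sum_{i\in\mathbb Z}2^{iq}\Bigl(\sum_{j\in\mathbb Z}\min\{1,2^{(j-i)q}\}\,w_j\Bigr)^2\le C_q\sum_{j\in\mathbb Z}2^{jq}w_j^2 .
\end{equation}

\subsection{Estimates of the energy from above and from below}

\begin{lemma}[Moving mass]\label{lem:move}
For a finite positive measure $m$ and a Borel map $\Phi\colon\R^d\to\R^d$,
\[
 \|m-\Phi_\#m\|^2\le C_q\int_0^\infty m(\{|x-\Phi(x)|^q>t\})^2\dd t .
\]
\end{lemma}

\begin{proof}
Let $\nu=m-\Phi_\#m$ and let $G$ be a standard Gaussian vector. In polar coordinates one sees that $\|\nu\|^2=c_q\int_0^\infty\EE|\widehat\nu(sG)|^2s^{-1-q}\dd s$. The constant is independent of $d$, because $\|\delta_x-\delta_y\|^2=|x-y|^q$. With $f(t)=m(\{|x-\Phi(x)|>t\})$, Minkowski's inequality gives
\[
 \bigl(\EE|\widehat\nu(sG)|^2\bigr)^{1/2}\le\int\min\{2,s|x-\Phi(x)|\}\dd m=s\int_0^{2/s}f(t)\dd t .
\]
Substitute $u=2/s$ and apply Hardy's inequality
\[
 \int_0^\infty\Bigl(\frac1u\int_0^uf\Bigr)^2u^{q-1}\dd u\le\frac4{(2-q)^2}\int_0^\infty f(u)^2u^{q-1}\dd u.\qedhere
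\]
\end{proof}

Let $k=d+1$. For a finite signed measure $\nu$ and $Q\in\D$, define
\[
 \alpha_\nu(Q):=\sup\Bigl\{\Bigl|\int\phi\dd\nu\Bigr|:\ \phi\in C_c^\infty(\operatorname{int}3Q),\ |D^j\phi|\le\ell(Q)^{-j}\text{ for }0\le j\le k\Bigr\}.
\]

\begin{lemma}[Square function estimate]\label{lem:square}
If $\nu(\R^d)=0$, then
\[
 \sum_{Q\in\D}\ell(Q)^q\alpha_\nu(Q)^2\le C\|\nu\|^2 .
\]
\end{lemma}

\begin{proof}
Take admissible functions $\phi_Q$ for finitely many cubes, and put
\[
 \lambda_Q=\ell(Q)^q\int\phi_Q\dd\nu,\qquad f_j=\sum_{\ell(Q)=2^j}\lambda_Q\phi_Q,\qquad a_j^2=2^{-jq}\sum_{\ell(Q)=2^j}\lambda_Q^2 .
\]
Let $s=(d+q)/2\in(0,k)$. By bounded overlap, $\|f_j\|_{L^2}\le C2^{js}a_j$ and $\|D^kf_j\|_{L^2}\le C2^{j(s-k)}a_j$. Hence the $L^2$-norm of $|\xi|^s\widehat f_j$ on $\{2^{-i}\le|\xi|<2^{1-i}\}$ is at most $C\min\{2^{(j-i)s},2^{(i-j)(k-s)}\}a_j$. By Young's inequality, $f=\sum_jf_j$ satisfies $\int|\widehat f|^2|\xi|^{d+q}\dd\xi\le C\sum_ja_j^2$. Parseval's formula now gives $\sum_ja_j^2=\int f\dd\nu\le C\|\nu\|(\sum_ja_j^2)^{1/2}$. Taking suprema over the $\phi_Q$ and over the finite families proves the claim.
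\end{proof}

\begin{lemma}[Finiteness of the energy]\label{lem:finite}
For $\mu\in\mathcal P(\R^d)$ we have $\|\mu-\delta_0\|^2\asymp I[\mu]$.
\end{lemma}

\begin{proof}
The upper bound is Lemma \ref{lem:move} with $\Phi=0$. The maximal dyadic cubes with $0\notin\overline{3Q}$ partition $\R^d\setminus\{0\}$, and there are at most $C$ of each size. On such a cube $|x|\le C\ell(Q)$, and $\mu(Q)\le C\alpha_{\mu-\delta_0}(Q)$. If $w_j$ is the total mass of those of side $2^j$, then $\mu(\{|x|>C2^i\})\le\sum_{j\ge i}w_j$. Apply \eqref{eq:hardy} and Lemma \ref{lem:square}.
\end{proof}

\subsection{Cubes of small mass}\label{sec:light}

If $I[\omega]=\infty$, then $\Eh_N\equiv\infty$ by Lemma \ref{lem:finite}, and all our lower bounds on the error are trivial. If $I[\omega]<\infty$, then $I$ is bounded on each sub-level of $\Eh$. The sub-levels are therefore tight, and they are narrowly closed by Fatou's lemma. Since $\mathcal P^n$ is narrowly closed, $E_n$ is attained. We fix a sum $\pi_n$ of $n$ unit Dirac masses such that $\pi_n/n$ is a minimizer, and write $\nu_n=n\omega-\pi_n$ and $\alpha_n=\alpha_{\nu_n}$. Thus
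\begin{equation}\label{eq:square}
 \sum_{Q\in\D}\ell(Q)^q\alpha_n(Q)^2\le Cn^2E_n .
\end{equation}

\begin{lemma}[No cancellation in light cubes]\label{lem:light}
If $1\le a<b\le3$ and $n\omega(bQ)\le\frac12$, then
\[
 (n\omega+\pi_n)(aQ)\le C(b-a)^{-k}\alpha_n(Q).
\]
\end{lemma}

\begin{proof}
Let $a'=(a+b)/2$. Choose cut-off functions $\phi_1,\phi_2$ with values in $[0,1]$, equal to $1$ on $aQ$ and $a'Q$ and supported inside $a'Q$ and $bQ$, respectively, such that $c(b-a)^k\phi_i$ is admissible. If $\pi_n(a'Q)=0$, then $\int\phi_1\dd\nu_n\ge n\omega(aQ)$. Otherwise $\pi_n(a'Q)\ge1$, and
\[
 -\int\phi_2\dd\nu_n\ge\pi_n(a'Q)-\tfrac12\ge\tfrac13\bigl(\pi_n(a'Q)+\tfrac12\bigr).\qedhere
\]
\end{proof}

\section{Upper bounds by means of spanning trees}\label{sec:upper}

\subsection{The skeleton of a measure}

Fix $\omega$ and $N$, and let
\[
 r(x):=\min\Bigl\{t\ge0:\omega(\overline B(x,t))\ge\frac1{4N}\Bigr\}.
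\]
This function is $1$-Lipschitz and tends to infinity with $|x|$. The open balls satisfy
\begin{equation}\label{eq:open}
 \omega(B(x,r(x)))\le\frac1{4N}.
\end{equation}

\begin{lemma}[Skeleton]\label{lem:skeleton}
There is a set $Z\subset\R^d$ with $1\le\#Z\le4N$ such that $\dist(x,Z)\le8r(x)$ for all $x\in\R^d$, and $|z-z'|>4\max\{r(z),r(z')\}$ for distinct $z,z'\in Z$.
\end{lemma}

\begin{proof}
Start with $Z=\{r=0\}$, the possibly empty set of atoms of mass at least $1/(4N)$. Call $x$ a candidate if $\dist(x,Z)>8r(x)$. Near a zero $a$ of $r$ we have $r(x)=|x-a|$, so $r$ has a positive infimum over the candidates. As long as there are candidates, add to $Z$ one at which $r$ is at most twice the current infimum. If $z$ is added after $z'$, then $|z-z'|>8r(z)$ and $r(z')\le2r(z)$. In particular the balls $\overline B(z,r(z))$ are disjoint, and the process stops with at most $4N$ points.
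\end{proof}

We fix such a set $Z=\{z_1,\dots,z_m\}$, ordered as in Lemma \ref{lem:path}, so that
\begin{equation}\label{eq:path}
 \sum_j|z_{j+1}-z_j|^q\le6\,\T(Z).
\end{equation}
Let $\rho(x)=\dist(x,Z)$, let $\tau\colon\R^d\to Z$ be a Borel nearest point map, and let $V_j=\tau^{-1}(z_j)$. Then $V_j\supset\overline B(z_j,r(z_j))$, whence $\omega(V_j)\ge1/(4N)$.

\begin{lemma}[Rounding along the skeleton]\label{lem:round}
Let $\mu\in\mathcal P(\R^d)$ and $n\ge1$. Assume that $q\le1$, or that $n\mu(V_j)\ge\frac14$ for all $j$. Then
\[
 n^2E_n(\mu)\le C_q\Bigl(\T(Z)+n\int\rho^q\dd\mu\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume that the integral is finite. Split $[0,n)$ into consecutive intervals $J_j$ of lengths $n\mu(V_j)$. For $1\le i\le n$ define the probability measure
\[
 \mu_i=\sum_j\bigl|J_j\cap[i-1,i)\bigr|\,\frac{\mu|_{V_j}}{\mu(V_j)},
\]
where cells of measure zero are omitted. Then $\sum_i\mu_i=n\mu$. If $a_i$ and $b_i$ are the first and the last index $j$ contributing to $\mu_i$, then $b_i\le a_{i+1}$. For independent points $Y_i$ of law $\mu_i$ the cross terms vanish in expectation, and so
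\begin{align*}
 \EE\Bigl\|\sum_i(\delta_{Y_i}-\mu_i)\Bigr\|^2&=\frac12\sum_i\iint|x-y|^q\dd\mu_i\dd\mu_i\\
 &\le3n\int\rho^q\dd\mu+\frac32\sum_i\Bigl(\sum_{a_i\le j<b_i}|z_{j+1}-z_j|\Bigr)^q .
\end{align*}
Either $q\le1$ or $b_i-a_i\le4$ for all $i$. In both cases \eqref{eq:path} bounds the last sum by $24\,\T(Z)$.
\end{proof}

\subsection{Comparison with the random tree}

For a random variable $Y\ge0$ write $[Y]=\int_0^\infty\PP(Y>t)^2\dd t$, so that $M_N=[L_N]$. This functional is monotone and homogeneous, $[Y]\le\EE Y$, and $[Y+Y']\le4[Y]+4[Y']$.

For a Borel function $u\colon\R^d\to[0,\infty)$ put $F(t)=N\omega(\{u^q>t\})$ and
\[
 \Psi[u]:=\int_0^\infty\min\{F,F^2\}\dd t .
\]
With $t_0=\min\{t\ge0:F(t)\le1\}$ we have $\Psi[u]=\Psi'+\Psi''$, where
\begin{equation}\label{eq:psi}
 \Psi'=\int_0^{t_0}F\dd t=N\int\min\{u^q,t_0\}\dd\omega\ge t_0,\qquad \Psi''=\int_{t_0}^\infty F^2\dd t .
\end{equation}

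\begin{lemma}\label{lem:sums}
We have $\bigl[\sum_{i=0}^{20N}u(X_i)^q\bigr]\le C_q\Psi[u]$. If $u\le8r$, then $\Psi[u]\le C_qM_N$.
\end{lemma}

\begin{proof}
Write $\xi_i=u(X_i)^q$.

\emph{Ad first inequality:} The sum of the $\min\{\xi_i,t_0\}$ has mean at most $21\Psi'$. For the remainder, Markov's inequality gives
\[
 \PP\Bigl(\sum_i(\xi_i-t_0)_+>t\Bigr)\le\frac1t\sum_i\EE\min\{(\xi_i-t_0)_+,t\}\le\frac{21}t\int_0^tF(t_0+s)\dd s .
\]
By Hardy's inequality, the square of this has integral at most $42^2\Psi''$.

\emph{Ad second inequality:} For $0\le i\le N$, let $\chi_i$ be the indicator of the event that no $X_j$ with $j\ne i$, $0\le j\le N$, lies in $B(X_i,r(X_i))$. By \eqref{eq:open}, $\EE(\chi_i\mid X_i)\ge\frac34$. Every vertex of a spanning tree lies on an edge, so $L_N\ge\frac12\,8^{-q}\sum_i\chi_i\xi_i$.

The variable $\sum_i\chi_i\min\{\xi_i,t_0\}$ has mean at least $\frac34\Psi'$ and second moment at most $4(\Psi')^2+2t_0\Psi'\le6(\Psi')^2$. The Paley--Zygmund inequality yields $M_N\ge c_q\Psi'$. For $t\ge t_0$, the variable $\sum_i\chi_i1_{\{\xi_i>t\}}$ has mean at least $\frac34F(t)$ and second moment at most $6F(t)$. It is therefore positive with probability at least $\frac3{32}F(t)$. Squaring and integrating gives $M_N\ge c_q\Psi''$.
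\end{proof}

\begin{proposition}[Deterministic form of $M_N$]\label{prp:M}
With constants depending only on $q$,
\[
 M_N\asymp\T(Z)+\Psi[\rho].
\]
\end{proposition}

\begin{proof}
\emph{Ad lower bound:} Lemma \ref{lem:sums} gives $\Psi[\rho]\le C_qM_N$. Let $Z'=\{\tau(X_i):0\le i\le20N\}$. Each $z_j$ is missing from $Z'$ with probability at most $\exp(-5)$. A spanning tree of $Z'$, together with the edges $z_jz_{j+1}$ that have a missing endpoint, connects $Z$. By \eqref{eq:path}, these edges have expected cost at most $12\exp(-5)\T(Z)\le\frac14\T(Z)$. Hence, with probability at least $\frac12$,
\[
 \frac12\T(Z)\le\T(Z')\le C_qL_{20N}+C_q\sum_{i=0}^{20N}\rho(X_i)^q ,
\]
where we used \eqref{eq:perturb}. Moreover $L_{20N}\le\sum_{l=1}^{20}\T(X_{(l-1)N},\dots,X_{lN})$, so $[L_{20N}]\le C_qM_N$. With Lemma \ref{lem:sums} we obtain $\T(Z)\le C_qM_N$.

\emph{Ad upper bound:} Now let $Z'=\{\tau(X_i):0\le i\le N\}$, and join its points in the order of $Z$. The edge $z_jz_{j+l}$ is used with probability at most $\exp(-(l-1)/4)$, and it costs at most $l\sum_{j\le i<j+l}|z_{i+1}-z_i|^q$. Thus $\EE\,\T(Z')\le C_q\T(Z)$. By \eqref{eq:perturb}, $L_N\le C_q\T(Z')+C_q\sum_{i\le N}\rho(X_i)^q$, and Lemma \ref{lem:sums} concludes the proof.
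\end{proof}

\begin{theorem}[Direct estimate]\label{thm:direct}
For all $d\ge1$, $0<q<2$, $\omega\in\mathcal P(\R^d)$, and $N\ge1$,
\[
 N^2\Eb_N\le C_qM_N .
\]
\end{theorem}

\begin{proof}
Use the notation \eqref{eq:psi} with $u=\rho$. Let $\omega'$ arise from $\omega$ by moving each $x$ with $\rho(x)^q>t_0$ to $\tau(x)$. By Lemma \ref{lem:move},
\[
 N^2\|\omega-\omega'\|^2\le C_q\int_0^\infty F(\max\{t,t_0\})^2\dd t\le C_q(t_0+\Psi'')\le C_q\Psi[\rho].
\]
Furthermore $\omega'(V_j)=\omega(V_j)$ and $N\int\rho^q\dd\omega'\le\Psi'$. For $n\ge N$, Lemma \ref{lem:round} thus gives $N^2E_n(\omega')\le C_q(\T(Z)+\Psi')$. The claim follows from the triangle inequality and Proposition \ref{prp:M}.
\end{proof}

\section{Inverse estimates and consistency}\label{sec:inverse}

\subsection{The inverse inequality}

For $Q\in\D^*$, the cube $3Q$ lies strictly on one side of a coordinate hyperplane through $x_*$, so that $\omega(3Q)\le\frac12$. The family $\D^*$ contains all dyadic subcubes of its members. Its maximal elements partition $\R^d\setminus\{x_*\}$, and there are at most $C$ of each size.

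\begin{theorem}[Inverse estimates]\label{thm:inverse}
For all $d\ge1$, $0<q<2$, $\omega\in\mathcal P(\R^d)$, and $N'\ge N\ge1$,
\begin{gather}
 M_N\lesssim S_N\lesssim\sum_{n=1}^Nn\,E_n\Bigl(1+\log\frac Nn\Bigr)^{4d+4},\label{eq:inverse}\\
 S_{N'}\le CS_N+C(N')^2E_N .\label{eq:single}
\end{gather}
\end{theorem}

\begin{proof}
\emph{1. Comparison of $M_N$ and $S_N$.} The cubes of side $\ell$ outside $\D^*$ have a union of diameter at most $4\sqrt d\,\ell$. Hence \eqref{eq:kruskal} shows that $L_N\le C\sum\ell(Q)^q$, the sum extending over the cubes of $\D^*$ that contain a sample point. Call $Q\in\D^*$ heavy if $N\omega(Q)\ge1$. The heavy cubes contribute at most $CS_N$. The others contribute at most $C\sum_i\ell(Q_i)^q$, where $Q_i$ is the largest non-heavy cube of $\D^*$ containing $X_i$, if there is one.

The terms for which $Q_i$ is a child of a heavy cube have expected sum at most $CS_N$, since each non-heavy cube contains at most two sample points on average. In the remaining terms, $Q_i$ is maximal in $\D^*$. Let $Y$ be their sum, and let $w_j$ be the sum of $N\omega(Q)$ over the non-heavy maximal cubes of side $2^j$. By Markov's inequality,
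\[
 \PP(Y>2^{lq})\le2\sum_j\min\{1,2^{(j-l)q}\}\,w_j .
\]
So \eqref{eq:hardy} gives $[Y]\le C\sum_j2^{jq}w_j^2\le CS_N$. Altogether, $M_N\le CS_N$.

\emph{2. Detection of a single cube.} Let $\gamma=4k=4d+4$, and let $Q\in\D^*$ with $\omega(Q)>0$. Put $a_j=3-\frac2{j+1}$, and take the first $j\ge0$ with $\omega(a_{j+1}Q)\le2\omega(a_jQ)$. Then $w=\omega(a_{j+1}Q)$ satisfies $2^j\omega(Q)\le w\le\frac12$. By Lemma \ref{lem:light},
\[
 nw\le C(j+1)^{2k}\alpha_n(Q)\qquad\text{for }1\le n\le n_0:=\min\{N,\lfloor1/(2w)\rfloor\}.
\]
We have $n_0w\ge\frac14\min\{Nw,1\}$ and $N/n_0\ge\max\{Nw,1\}$. With $v=N\omega(Q)$ and the increasing function $g(s)=\min\{s,1\}^2(1+\log_+s)^\gamma$, it follows that
\[
 \sum_{n=1}^N\frac{\alpha_n(Q)^2}n\Bigl(1+\log\frac Nn\Bigr)^\gamma\ge c\,\frac{g(Nw)}{(j+1)^\gamma}\ge c\,\frac{g(2^jv)}{(j+1)^\gamma}\ge c\min\{v,1\}^2 .
\]
For the last step, note that $g(2^jv)\ge c(j+1)^\gamma$ if $2^{j/2}v\ge1$, while $g(2^jv)\ge g(2^{j/2}v)=2^jv^2$ otherwise. We multiply by $\ell(Q)^q$, sum over $Q$, and use \eqref{eq:square}. This proves \eqref{eq:inverse}.

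\emph{3. Proof of \eqref{eq:single}.} By Lemma \ref{lem:light} and \eqref{eq:square}, the cubes with $N\omega(2Q)\le\frac12$ contribute at most $C(N')^2E_N$ to $S_{N'}$. For any other $Q\in\D^*$, the cube $2Q$ contains a dyadic cube $Q'$ of side $\ell(Q)/2$ with $N\omega(Q')\ge c$. Since $3Q'\subset3Q$, it belongs to $\D^*$, and each $Q'$ arises at most $C$ times. These cubes therefore contribute at most $CS_N$.
\end{proof}

\subsection{Consistency and rates of the particle approximations}

\begin{theorem}[Necessary and sufficient condition for consistency]\label{thm:consistency}
Let $0<q<2$ and $\omega\in\mathcal P(\R^d)$. If $I[\omega]<\infty$, then the functionals $\Eh_N$ are equi-coercive and $\Gamma$-converge to $\Eh$ in the narrow topology, and their minimizers converge narrowly to $\omega$. If $I[\omega]=\infty$, then $\Eh_N\equiv\infty$ for every $N$.
\end{theorem}

\begin{proof}
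The second assertion was noted in Section \ref{sec:light}. Let $I[\omega]<\infty$. Since $\Eh_N\ge\Eh$ and $\Eh$ has compact sub-levels, we have equi-coercivity and the $\liminf$-condition. If $\Eh[\mu]<\infty$, then $E_1(\mu)<\infty$, so $S_1$, formed with $\mu$, is finite by \eqref{eq:inverse}. Dominated convergence gives $S_N/N^2\to0$, whence $E_N(\mu)\to0$ by \eqref{eq:chain}. Thus there are $\mu_N\in\mathcal P^N$ with $\|\mu_N-\mu\|\to0$. By tightness and Fatou's lemma they converge narrowly to $\mu$, and so they form a recovery sequence. Finally, $\omega$ is the only minimizer of $\Eh$.
\end{proof}

\begin{corollary}[Characterization of rates]\label{cor:rates}
Let $0<q<2$ and $\omega\in\mathcal P(\R^d)$.
\begin{enumerate}
\item Let $\varphi>0$ be such that $N^a\varphi(N)$ is eventually non-decreasing for some $a<2$. If one of the sequences $E_N$, $M_N/N^2$, $S_N/N^2$ is $O(\varphi(N))$, so are the other two. If one of them lies between two positive multiples of $\varphi(N)$ for all large $N$, so do the other two.
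\item For $0<\theta<2$, with constants depending only on $d,q,\theta$,
\[
 \sum_{N\ge1}N^{1-\theta}E_N\asymp\sum_{Q\in\D^*}\ell(Q)^q\omega(Q)^\theta .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
If $E_N=O(\varphi(N))$, then the right-hand side of \eqref{eq:chain} is $O(N^2\varphi(N))$. Together with \eqref{eq:chain}, this proves the claim on upper bounds. It also shows that any of the two-sided bounds implies the one for $S_N$. In that case there is a fixed integer $b$ such that $S_{bN}\ge2CS_N$ for all large $N$, with $C$ from \eqref{eq:single}. Then \eqref{eq:single} gives $S_N\le b^2N^2E_N$, which proves the first part.

For the second part, multiply \eqref{eq:chain} by $N^{-1-\theta}$ and sum. Use $\sum_NN^{-1-\theta}\min\{Nw,1\}^2\asymp w^\theta$ for $0\le w\le1$, and $\sum_{N\ge n}N^{-1-\theta}(1+\log\frac Nn)^{4d+4}\lesssim n^{-\theta}$.
\end{proof}

\section{The exact order for $q\le1$ and on the line}\label{sec:exact}

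We keep the notation of Section \ref{sec:upper} and set
\[
 \Theta_N:=\max_{N\le n\le2N}n^2E_n\le4N^2\Eb_N .
\]
If some $x\in2Q$ has $\rho(x)\ge24\diam Q$, then $3Q\subset B(x,r(x))$. By \eqref{eq:open} and Lemma \ref{lem:light}, such a cube satisfies
\begin{equation}\label{eq:far}
 (n\omega+\pi_n)(2Q)\le C\alpha_n(Q)\qquad\text{for all }n\le2N .
\end{equation}

\subsection{The tree of the skeleton as a lower bound}

A group of points of $Z$ separated from the others can only receive a whole number of particles. We show that the resulting errors add up over all groups and all scales.

\begin{lemma}\label{lem:arith}
If $\frac1{4N}\le a\le1-\frac1{4N}$, then $\frac1{N+1}\sum_{n=N}^{2N}\dist(na,\mathbb Z)^2\ge c$.
\end{lemma}

\begin{proof}
We may assume $a\le\frac12$. The least integer $h$ with $ha\ge\frac18$ satisfies $h\le(N+1)/2$ and $ha\le\frac12$. Hence $\dist(na,\mathbb Z)+\dist((n+h)a,\mathbb Z)\ge\frac18$ for each of the at least $(N+1)/2$ integers $n\in[N,2N-h]$.
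\end{proof}

\begin{proposition}\label{prp:tree}
If $q\le1$ or $d=1$, then $\T(Z)\le C\Theta_N$.
\end{proposition}

\begin{proof}
Assume $\#Z\ge2$ and let $G$ be the graph on $Z$ given by Lemma \ref{lem:spanner}. Put $\beta(Q)^2=\frac1{N+1}\sum_{n=N}^{2N}\alpha_n(Q)^2$, so that $\sum_Q\ell(Q)^q\beta(Q)^2\le C\Theta_N$ by \eqref{eq:square}.

\emph{1. Good clusters.} A cluster is a pair $(Y,t)$, where $t\in2^{\mathbb Z}$ and $Y\ne Z$ is a $t$-component of $Z$, see Appendix \ref{app}. By \eqref{eq:kruskal}, the sum of $t^q$ over all clusters is at least $c\,\T(Z)$. Let $\partial Y$ be the nonempty set of edges of $G$ between $Y$ and $Z\setminus Y$. They are all longer than $t$, so
\[
 \sum_{(Y,t)}t^q\sum_{e\in\partial Y}\Bigl(\frac{|e|}t\Bigr)^{q/2}\le2\sum_{e\in G}\ \sum_{t\in2^{\mathbb Z},\,t<|e|}(t|e|)^{q/2}\le C\,\T(Z).
\]
Call a cluster good if $\sum_{e\in\partial Y}(|e|/t)^{q/2}\le K$. For $K=K(d,q)$ large enough,
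\begin{equation}\label{eq:good}
 \sum_{(Y,t)\text{ good}}t^q\ge c\,\T(Z).
\end{equation}
For a good cluster, $\partial Y$ has at most $K$ edges, each of length at most $K^{2/q}t$. Let $P\subset Y$ be the set of their endpoints in $Y$. Every path in $G$ that leaves $Y$ passes through $P$, so by Lemma \ref{lem:spanner}
\begin{equation}\label{eq:ports}
 \dist(y,P)\le C\dist(y,Z\setminus Y)\qquad\text{for }y\in Y .
\end{equation}

\emph{2. A set adapted to the cluster.} Fix a good cluster, and let
\[
 R=\diam Y+K^{2/q}t,\qquad A=\{x:\tau(x)\in Y,\ \rho(x)\le R\}.
\]
By Lemma \ref{lem:skeleton}, $A$ contains $\overline B(p,r(p))$ for $p\in P$, and it is disjoint from $\overline B(z,r(z))$ for $z\in Z\setminus Y$. As $\pi_n(A)$ is an integer, Lemma \ref{lem:arith} gives
\begin{equation}\label{eq:A}
 \frac1{N+1}\sum_{n=N}^{2N}\nu_n(A)^2\ge c .
\end{equation}
At a point $x$ of the boundary of $A$, the distance $\rho(x)=\dist(x,Y)$ equals either $R$ or $\dist(x,Z\setminus Y)$. In the first case $t+\dist(x,P)\le3R$. In the second case the nearest point $y\in Y$ satisfies $t<\dist(y,Z\setminus Y)\le2\rho(x)$, and \eqref{eq:ports} applies. Hence
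\begin{equation}\label{eq:boundary}
 t+\dist(x,P)\le C\rho(x)\qquad\text{on the boundary of }A .
\end{equation}

\emph{3. Localization.} For a small $\eta=\eta(d,q)>0$, consider the maximal dyadic cubes with $\diam Q\le\eta(t+\dist(Q,P))$. They tile $\R^d$, and cubes whose doubles intersect have comparable sizes. So there is a smooth partition of unity $(\phi_Q)$ with $0\le\phi_Q\le1$, $\supp\phi_Q\subset2Q$, and $|D^j\phi_Q|\le C\ell(Q)^{-j}$ for $j\le k$. Let $\mathcal Q(Y,t)$ consist of those of these cubes for which $2Q$ meets $A$. They satisfy
\begin{equation}\label{eq:sizes}
 t+\dist(Q,P)\le C\ell(Q),\qquad\ell(Q)\le CR .
\end{equation}
Since $\#P\le K$, there are at most $C$ of each size.

We claim that $|\int_A\phi_Q\dd\nu_n|\le C\alpha_n(Q)$ for $Q\in\mathcal Q(Y,t)$ and $n\le2N$. If $2Q\subset A$, this is the definition of $\alpha_n$. Otherwise $2Q$ contains a boundary point $x$ of $A$. For small $\eta$, \eqref{eq:boundary} gives $\rho(x)\ge24\diam Q$, and the claim follows from \eqref{eq:far}.

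By \eqref{eq:A} and Minkowski's inequality, we get $\sum_{Q\in\mathcal Q(Y,t)}\beta(Q)\ge c$. Since $\sum_{Q\in\mathcal Q(Y,t)}(t/\ell(Q))^{q/2}\le C$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:cluster}
 t^q\le C\sum_{Q\in\mathcal Q(Y,t)}\Bigl(\frac t{\ell(Q)}\Bigr)^{q/2}\ell(Q)^q\beta(Q)^2 .
\end{equation}

\emph{4. Bounded overlap.} Fix $t$ and a cube $Q$ of side $\ell$. We show that each good cluster $(Y,t)$ with $Q\in\mathcal Q(Y,t)$ has a point $y\in Y$ with
\[
 \dist(y,Q)\le C\ell,\qquad\dist(y,Z\setminus Y)\ge c\,\ell .
\]
By \eqref{eq:sizes} there is $p\in P$ with $\dist(p,Q)\le C\ell$. Let $C_1$ be a large constant. If $\ell\le C_1t$, take $y=p$. Otherwise \eqref{eq:sizes} gives $\diam Y\ge2c_1\ell$, with $c_1$ independent of $C_1$. As $Y$ is $t$-connected, every number in $[0,c_1\ell]$ is within $t$ of some $|y-p|$, $y\in Y$. One of these numbers is at distance at least $c_1\ell/(2K)$ from all $|p'-p|$, $p'\in P$. The corresponding $y$ has $\dist(y,P)\ge c_1\ell/(2K)-t\ge c\,\ell$, and \eqref{eq:ports} gives the assertion.

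The points $y$ belonging to different $Y$ are $c\,\ell$-separated. Hence at most $C$ good clusters with the given $t$ use $Q$, and none does unless $t\le C\ell$. Summing \eqref{eq:cluster} over the good clusters and using \eqref{eq:good}, we obtain $\T(Z)\le C\sum_Q\ell(Q)^q\beta(Q)^2\le C\Theta_N$.
\end{proof}

\subsection{Two-sided estimates}

\begin{theorem}[Exact order of the error]\label{thm:exact}
Let $\omega\in\mathcal P(\R^d)$ and $N\ge1$.
\begin{enumerate}
\item If $q<1$ or $d=1$, then $N^2\Eb_N\asymp M_N$.
\item If $q=1$, then $M_N/\sqrt{\log(2N)}\lesssim N^2\Eb_N\lesssim M_N$.
\item If $q\le1$ and $Z$ is as in Lemma \ref{lem:skeleton}, then
\[
 N^2\Eb_N\asymp\T(Z)+\inf_{\mu\in\mathcal P(\R^d)}\Bigl\{N^2\|\mu-\omega\|^2+N\int\dist(x,Z)^q\dd\mu(x)\Bigr\}.
\]
\end{enumerate}
The same statements hold with $\Eb_N$ replaced by $\max_{N\le n\le2N}E_n$.
\end{theorem}

\begin{proof}
Let $\W$ be the family of maximal dyadic cubes with $\dist(Q,Z)\ge24\diam Q$. They partition $\R^d\setminus Z$, and $\rho\asymp\ell(Q)$ on $Q$. By \eqref{eq:far} and \eqref{eq:square},
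\begin{equation}\label{eq:whitney}
 \sum_{Q\in\W}\ell(Q)^q\bigl(N\omega(Q)+\pi_N(Q)\bigr)^2\le C\Theta_N .
\end{equation}

\emph{Ad 1 and 2:} In view of Theorem \ref{thm:direct} and Propositions \ref{prp:M} and \ref{prp:tree}, it remains to bound $\Psi[\rho]$. If $d=1$, let $\W'$ consist of the intervals of $\W$ between $\min Z$ and $\max Z$. If $d\ge2$, let it consist of the cubes with $\ell(Q)\le\diam Z$. In both cases $\W''=\W\setminus\W'$ has at most $C$ cubes of each size. Put $\Sigma=\sum_{Q\in\W'}\ell(Q)^q$.

For $d=1$, summing over each gap of $Z$ gives $\Sigma\le C\T(Z)$. For $d\ge2$, the number of cubes of side $\ell$ in $\W'$ is at most $C$ times the cardinality of a maximal $\ell$-separated subset of $Z$. By \eqref{eq:nets} and $\#Z\le4N$, we get $\Sigma\le C\T(Z)$ if $q<1$, and $\Sigma\le C\log(2N)\T(Z)$ if $q=1$.

Split $F(t)=N\omega(\{\rho^q>t\})$ as $F'+F''$ according to $\W'$ and $\W''$. Then $\min\{F,F^2\}\le2F'+4(F'')^2$. By \eqref{eq:whitney}, the Cauchy--Schwarz inequality, and \eqref{eq:hardy},
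\[
 \int_0^\infty F'\dd t\le C\sum_{Q\in\W'}\ell(Q)^qN\omega(Q)\le C\sqrt{\Sigma\,\Theta_N},\qquad\int_0^\infty(F'')^2\dd t\le C\Theta_N .
\]
Thus $\Psi[\rho]\le C\Theta_N+C\sqrt{\Sigma\,\Theta_N}$, and Proposition \ref{prp:tree} gives both claims.

\emph{Ad 3:} For $n\ge N$ and any $\mu$ we have $E_n(\omega)\le2\|\mu-\omega\|^2+2E_n(\mu)$, so the upper bound follows from Lemma \ref{lem:round}. For the lower bound use Proposition \ref{prp:tree}, and take $\mu=\pi_N/N$. Since $\pi_N(Q)\le\pi_N(Q)^2$, \eqref{eq:whitney} gives $\int\rho^q\dd\pi_N\le C\Theta_N$.
\end{proof}

\begin{theorem}[The fastest rate and rectifiable curves]\label{thm:tsp}
Let $q\le1$ and $\omega\in\mathcal P(\R^d)$. Then
\[
 \sup_NN^2E_N\asymp\limsup_{N\to\infty}N^2E_N\asymp\sup\{\T(X):X\subset\supp\omega\text{ finite}\}.
\]
For $q=1$ these quantities are comparable to the infimum of the lengths of the curves containing $\supp\omega$.
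\end{theorem}

\begin{proof}
Call the last supremum $\Lambda$. Since $L_N\le\Lambda$ almost surely, Theorem \ref{thm:direct} gives $N^2E_N\le C\Lambda$. Conversely, fix a finite $X\subset\supp\omega$. As $N\to\infty$, we have $\rho\le8r\to0$ on $X$. Because $q\le1$, omitting points from the path in \eqref{eq:path} does not increase its cost, so $\T(\tau(X))\le6\T(Z)$. Now \eqref{eq:perturb} and Proposition \ref{prp:tree} give $\T(X)\le C\Theta_N+o(1)$. Hence $\Lambda\le C\limsup_NN^2E_N$.

Let $q=1$. A curve containing $\supp\omega$ has length at least $\Lambda$. If $\Lambda<\infty$, Lemma \ref{lem:path} provides polygonal curves of length at most $6\Lambda$ through increasing finite sets with dense union in $\supp\omega$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a curve of length at most $6\Lambda$ containing $\supp\omega$.
\end{proof}

\section{Examples and a counterexample}\label{sec:examples}

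In the first three examples $N$ is large and the constants may depend on $\omega$.

\begin{example}[Heavy tails]
Let $q<d$, and let $\omega$ have a density comparable to $(1+|x|)^{-d-p}$. Condition \eqref{eq:tail} means $p>q/2$. The cubes in the region $|x|\asymp2^j$, $j\ge0$, contribute to $S_N$ an amount comparable to $2^{jq}\min\{(N2^{-jp})^{1-q/d},(N2^{-jp})^2\}$. With $p_*=dq/(d-q)$, Corollary \ref{cor:rates} gives
\[
 E_N\asymp\begin{cases}N^{-1-q/d},&p>p_*,\\ N^{-1-q/d}\log N,&p=p_*,\\ N^{-2+q/p},&q/2<p<p_*.\end{cases}
\]
\end{example}

\begin{example}[Multifractal measures]
Let $q<d$. Let $\omega$ on $[0,1)^d$ pass the mass of each dyadic cube to its children in fixed positive proportions $p_1,\dots,p_{2^d}$, and define $\theta\in(0,1)$ by $\sum_ip_i^\theta=2^q$. Then $Q\mapsto\ell(Q)^q\omega(Q)^\theta$ defines a probability measure. For $s\le1$, every point of $[0,1)^d$ lies in at least one and in boundedly many of its dyadic subcubes with $s\min_ip_i<\omega(Q)\le s$. So the sum of $\ell(Q)^q$ over these cubes is comparable to $s^{-\theta}$. The subcubes outside $\D^*$ have $\sum\ell(Q)^q=O(1)$. Hence $S_N\asymp N^\theta$, and $E_N\asymp N^{\theta-2}$.
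\end{example}

\begin{example}[Ahlfors regular measures]\label{ex:ahlfors}
Let $\supp\omega$ be compact, with $\omega(B(x,t))\asymp t^\beta$ for $x\in\supp\omega$ and small $t$, and put $h=N^{-1/\beta}$. Then $r\le Ch$ on $\supp\omega$, and every cell $V_j$ meets $\supp\omega$. So $Z$ and $\supp\omega$ are at Hausdorff distance at most $Ch$, and $\Psi[\rho]\le CNh^q$. If the support is connected, then also $\T(Z)\le CNh^q$, whence $E_N\le CN^{-1-q/\beta}$. The reverse bound follows from \eqref{eq:square} and Lemma \ref{lem:light}, applied to the $O(N)$ cubes of side about $ch$ that meet the support. This is the rate of \cite{CFFM}.

For the natural measure on the four-corner Cantor set and $q=\beta=1$, the number of $t$-components of $Z$ is comparable to $1/t$ for $C/N\le t\le c$. Hence $\T(Z)\asymp\log N$ and $\Eb_N\asymp N^{-2}\log N$.
\end{example}

\begin{example}[Optimality of Theorem \ref{thm:exact}]\label{ex:counter}
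Let $d\ge2$ and $1\le q<2$. We work in a plane, since $\|\cdot\|$ does not depend on the ambient dimension. Let $\lambda_y$ be the uniform probability measure on $[0,1]\times\{y\}$. For $N=2^J$ and $8/N\le\varepsilon\le\frac14$, consider the probability measure
\[
 \omega=\lambda_0+\frac\varepsilon N\sum_{j=1}^J2^j\bigl(\lambda_{2^{-j}}+\lambda_{-2^{-j}}-2\lambda_0\bigr).
\]
We have $N|\widehat\omega-\widehat\lambda_0|(\xi)=2\varepsilon|\widehat\lambda_0(\xi_1)|\,f(\xi_2)$, where
\[
 f(s)=\sum_{j=1}^J2^j\bigl(1-\cos(2^{-j}s)\bigr)\le C\min\{s^2,|s|,N\}.
\]
Using $|\xi|\ge|\xi_2|$, we get $N^2\|\omega-\lambda_0\|^2\le C\varepsilon^2\int_0^\infty f(s)^2s^{-2-q}\dd s$. Also $E_n(\lambda_0)\le Cn^{-1-q}$ by Example \ref{ex:ahlfors}. Hence
\[
 N^2\Eb_N\le\begin{cases}C(1+\varepsilon^2J),&q=1,\\ C(N^{1-q}+\varepsilon^2),&q>1.\end{cases}
\]
On the segments at heights $\pm2^{-j}$ we have $r\ge2^{-j-2}$. Therefore $N\omega(\{r>t\})\ge\varepsilon/(4t)$ for $1/N\le t\le\frac1{16}$, and Lemma \ref{lem:sums} with $u=r$ gives
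\[
 M_N\ge c\,\varepsilon\int_{1/N}^{\varepsilon/4}t^{q-2}\dd t .
\]
For $q=1$ take $\varepsilon=J^{-1/2}$, and for $q>1$ take $\varepsilon=N^{(1-q)/2}$. For large $N$ we obtain
\[
 \frac{M_N}{N^2\Eb_N}\ge\begin{cases}c\sqrt{\log N},&q=1,\\ c\,N^{(q-1)(2-q)/2},&q>1.\end{cases}
\]
So the range of the first part of Theorem \ref{thm:exact} and the logarithmic factor in its second part are both optimal.
\end{example}

\section{Conclusion}

For every power $0<q<2$ and every dimension, the inequalities \eqref{eq:chain} and \eqref{eq:single} tell which measures are quantized consistently, and which are quantized at a given rate slower than $N^{-2}$ by a power. For $q\le1$ and on the line there is no restriction on the rate, since Theorem \ref{thm:exact} gives the order of $\Eb_N$ for all $\omega$ and $N$. One regime is not settled here. For $q>1$ and $d\ge2$, at rates close to $N^{-2}$ or faster, the upper bound by $M_N$ remains valid, but Example \ref{ex:counter} shows that it is not uniformly sharp, and we do not know an equivalent expression for the error.

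\appendix
\section{Spanning trees}\label{app}

The \emph{$t$-components} of a finite family $X$ are the connected components of the graph joining points at distance at most $t$. Let $\kappa_X(t)$ be their number. Kruskal's algorithm produces an optimal tree with exactly $\kappa_X(t)-1$ edges longer than $t$, so
\begin{equation}\label{eq:kruskal}
 \T(X)=q\int_0^\infty(\kappa_X(t)-1)\,t^{q-1}\dd t .
\end{equation}
The next lemma is Sekanina's construction \cite{Sek}.

\begin{lemma}[From trees to paths]\label{lem:path}
Every finite family $X$ can be ordered so that $\sum_i|x_{i+1}-x_i|^q\le6\,\T(X)$.
\end{lemma}

\begin{proof}
Given a tree and an edge $uv$, we list its vertices from $u$ to $v$ so that consecutive ones are at most three edges apart, the edge $uv$ is traversed once, and all other edges twice. Remove $uv$. By induction, list the component of $u$ from $u$ to a neighbor $u'$, with $u'=u$ if it is a single vertex. In the same way list the component of $v$ from $v'$ to $v$, and concatenate the two lists. The lemma follows since $(a+b+c)^q\le3(a^q+b^q+c^q)$.
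\end{proof}

Applying the ordering of a family $(y_i)$ to a family $(x_i)$ with the same index set, we get
\begin{equation}\label{eq:perturb}
 \T((x_i))\le18\,\T((y_i))+6\sum_i|x_i-y_i|^q .
\end{equation}
Next, let $X_\ell\subset X$ be $\ell$-separated, with $\ell\le\diam X$. Between two successive points of $X_\ell$, the path of Lemma \ref{lem:path} has length at least $\ell$, and so has the whole path. Therefore $\#X_\ell\le2\sum_i\min\{1,|x_{i+1}-x_i|/\ell\}$. For dyadic $\ell\le\diam X$ this gives
\begin{equation}\label{eq:nets}
 \sum_\ell\ell^q\,\#X_\ell\le C_q\T(X)\ \text{ if }q<1,\qquad \ell\,\#X_\ell\le12\,\T(X)\ \text{ if }q=1 .
\end{equation}

\begin{lemma}[Light spanners]\label{lem:spanner}
Let $q\le1$ or $d=1$. Every finite $X\subset\R^d$ is the vertex set of a graph $G$ with $\sum_{e\in G}|e|^q\le C\,\T(X)$ in which any $x,x'\in X$ are joined by a path of Euclidean length at most $C|x-x'|$.
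\end{lemma}

\begin{proof}
For $q=1$ this is the light spanner theorem of Das, Narasimhan, and Salowe \cite{DNS}; a complete proof is in \cite[Chapters 14 and 15]{NS}. For $d=1$, join consecutive points.

For $q<1$, choose maximal $\ell$-separated sets $X_\ell\supset X_{2\ell}$ for dyadic $\ell\le\diam X$, and join the points of $X_\ell$ at distance at most $6\ell$. Each point gets at most $C$ edges at each level, so the cost is bounded by \eqref{eq:nets}. Every $x\in X$ belongs to $X_\ell$ for small $\ell$. Climbing one level at a time, it reaches any given $X_\ell$ by a path of length at most $2\ell$. If $\ell\le|x-x'|<2\ell$, the points of $X_\ell$ reached from $x$ and $x'$ are equal or adjacent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} J.~Beck and W.~W.~L. Chen. \emph{Irregularities of Distribution}. Cambridge University Press, 1987.

\bibitem{BCCGT} L.~Brandolini, W.~W.~L. Chen, L.~Colzani, G.~Gigante, and G.~Travaglini. Discrepancy and numerical integration on metric measure spaces. \emph{J. Geom. Anal.}, 29, 2019.

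\bibitem{CFFM} F.~Colasanto, M.~Focardi, M.~Fornasier, and F.~Mattesini. Sharp rates of MMD empirical estimation with power kernels. arXiv:2605.18497, 2026.

\bibitem{DNS} G.~Das, G.~Narasimhan, and J.~Salowe. A new way to weigh malnourished Euclidean graphs. In \emph{Proc. 6th ACM-SIAM Symposium on Discrete Algorithms}, 1995.

\bibitem{DL} R.~A. DeVore and G.~G. Lorentz. \emph{Constructive Approximation}. Springer, 1993.

\bibitem{FH} M.~Fornasier and J.-C. H\"utter. Consistency of probability measure quantization by means of power repulsion-attraction potentials. \emph{J. Fourier Anal. Appl.}, 22, 2016. arXiv:1310.1120.

\bibitem{FJ} M.~Frazier and B.~Jawerth. Decomposition of Besov spaces. \emph{Indiana Univ. Math. J.}, 34, 1985.

\bibitem{Jones} P.~W. Jones. Rectifiable sets and the traveling salesman problem. \emph{Invent. Math.}, 102, 1990.

\bibitem{KNZ} M.~Kesseb\"ohmer, A.~Niemann, and S.~Zhu. Quantization dimensions of compactly supported probability measures via R\'enyi dimensions. \emph{Trans. Amer. Math. Soc.}, 376, 2023.

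\bibitem{KLS} G.~Kozma, Z.~Lotker, and G.~Stupp. The minimal spanning tree and the upper box dimension. \emph{Proc. Amer. Math. Soc.}, 134, 2006.

\bibitem{MJ} S.~Mak and V.~R. Joseph. Support points. \emph{Ann. Statist.}, 46, 2018.

\bibitem{MP} R.~R. Mettu and C.~G. Plaxton. The online median problem. \emph{SIAM J. Comput.}, 32, 2003.

\bibitem{NS} G.~Narasimhan and M.~Smid. \emph{Geometric Spanner Networks}. Cambridge University Press, 2007.

\bibitem{Qua} F.~Quattrocchi. Asymptotics for optimal empirical quantization of measures. arXiv:2408.12924, 2024.

\bibitem{RSW} M.~Rosenzweig, D.~Slep\v{c}ev, and L.~Wang. Wasserstein gradient flows of Maximum Mean Discrepancy with energy kernels. arXiv:2608.01182, 2026.

\bibitem{Sek} M.~Sekanina. On an ordering of the set of vertices of a connected graph. \emph{Publ. Fac. Sci. Univ. Brno}, 412, 1960.

\bibitem{Steele} J.~M. Steele. Growth rates of Euclidean minimal spanning trees with power weighted edges. \emph{Ann. Probab.}, 16, 1988.

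\bibitem{Teuber} T.~Teuber, G.~Steidl, P.~Gwosdek, C.~Schmaltz, and J.~Weickert. Dithering by differences of convex functions. \emph{SIAM J. Imaging Sci.}, 4, 2011.

\end{thebibliography}
\end{document}
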